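# Lifshitz tails for sign-changing alloy potentials by telescoping face averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klopp and Nakamura proved Lifshitz tails for alloy-type Schrödinger operators whose single-site potential is reflection symmetric but changes sign. They reduce the problem to a monotone model with a periodic background, and then invoke the Lifshitz tail theorem for that model. We give a short direct proof that uses neither step. The energy of a function in one cell controls the difference of its averages over opposite faces, and these differences telescope. The proof gives the exact exponent for every single-site distribution. It also gives the exponent $d/2$ in degenerate cases where the known exponent was $1/2$.

## 1. Introduction

### 1.1 The theorem

Let $Q=(-\frac12,\frac12)^d$, and consider
$$H_\omega=-\Delta+W+\sum_{\gamma\in\mathbb Z^d}\omega_\gamma V(\cdot-\gamma)\qquad\text{on }L^2(\mathbb R^d).$$
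Fix $p=2$ if $d\le3$, and $p>d/2$ if $d>3$. The hypotheses are those of [KN09], including the optional periodic background $W$.

**(H1)** The function $V\in L^p$ is real, nonzero and supported in $Q$. The function $W\in L^p_{\rm loc}$ is real and $\mathbb Z^d$-periodic. The $\omega_\gamma$ are i.i.d. and bounded, with essential infimum $a$ and essential supremum $b>a$.

**(H2)** $V$ and $W$ are even in each coordinate.

Let $N$ be the integrated density of states and $E_-$ the bottom of the almost sure spectrum. Let $\mu(t)$ be the lowest Neumann eigenvalue of $-\Delta+W+tV$ on $Q$.

**Theorem 1.** *Assume (H1), (H2) and $\mu(a)\ne\mu(b)$. Let $t_*\in\{a,b\}$ be the endpoint at which $\mu$ is smaller, and put $F(\varepsilon)=\mathbb P(|\omega_0-t_*|\le\varepsilon)$. Then $E_-=\mu(t_*)$, and there are $c,C>0$ such that, for all small $E>0$,*
$$F(cE)^{CE^{-d/2}}\ \le\ N(E_-+E)\ \le\ F(CE)^{cE^{-d/2}}.\tag{1}$$

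Let $\underline\kappa,\overline\kappa\in[0,\infty]$ be the lower and upper limits of $\log|\log F(\varepsilon)|/|\log\varepsilon|$ as $\varepsilon\downarrow0$. Taking logarithms twice in (1) gives
$$\limsup_{E\downarrow E_-}\frac{\log|\log N(E)|}{\log(E-E_-)}=-\frac d2-\underline\kappa,\qquad
\liminf_{E\downarrow E_-}\frac{\log|\log N(E)|}{\log(E-E_-)}=-\frac d2-\overline\kappa.\tag{2}$$

The main theorem of [KN09], Theorem 0.1, bounds the first expression in (2) by $-d/2-\alpha_+$, where
$$\alpha_+=-\frac12\liminf_{\varepsilon\to0}\frac{\log|\log F(\varepsilon)|}{\log\varepsilon}=\frac{\overline\kappa}2 .$$
Whenever this lower limit is a limit, (2) proves that theorem with $2\alpha_+$ in place of $\alpha_+$.

For irregular distributions the printed statement needs a correction: the $\liminf$ defining $\alpha_+$ should be a $\limsup$. With that correction, (2) proves it for every distribution, again with $2\alpha_+$. Without the correction, (2) shows that it holds exactly when $\overline\kappa\le2\underline\kappa$. Section 3 gives a distribution that violates this condition. Thus we prove the printed inequality in every case in which it is true.

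### 1.2 Previous proofs

Klopp and Nakamura [KN09] bound $H_\omega-E_-$ from below by a multiple of a monotone alloy-type operator with a periodic background. They then quote the Lifshitz bound for that operator. Shen [Sh] follows the same route in a setting without symmetry. I know of no other proof in the literature.

The quoted bound is the longer part of the argument. Its proofs [KS86, Me87, SV21] use:

1. pointwise upper and lower bounds on the periodic ground state;
2. the ground state transform, to obtain a spectral gap of order $L^{-2}$ on a cube of side $L$ [KS87];
3. Temple's inequality after truncating the potential, as in [Si85], or Thirring's inequality after shifting it, as in [KM83, SV17];
4. a Weyl-type eigenvalue count and a large deviation estimate.

The short proof in [SV17] is written for zero background, where items 1 and 2 are unnecessary. The comparison operator of [KN09] generally has a nonconstant background even when $W=0$.

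A second method [KN10] uses the ground state transform and Dirichlet-to-Neumann operators on strips. It covers cases with $\mu(a)=\mu(b)$, but it gives only the exponent $1/2$. The exponent $d/2$ is stated as expected in [KN10] and, for random displacements, in [KLNS].

### 1.3 What is new

Section 2 is a complete proof of the upper bound in (1). It uses no comparison operator and none of items 1–3. Item 4 is replaced by a dimension count and a union bound. The ground state enters only through its simplicity and almost everywhere positivity on one or two unit cells.

Section 3 proves the lower bound. It also recovers Proposition 0.1 and Theorems 0.2 and 0.3 of [KN09], without periodic approximation. Section 4 shows that the same proof improves the exponent $1/2$ of [KN10] to $d/2$ when the minimizing cell potentials are even.

Several ideas are borrowed. The decomposition into Neumann cells, the evenness of the ground state and the use of convexity in the coupling come from [KN09]. Estimates along rows of cells appear in [KN10]. The path count in Lemma 2 is the usual one for discrete Poincaré inequalities [DS]. Counting couplings larger than $L^{-2}$ goes back to [Si85], and the trial function in Section 3 is standard [KS86].

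### 1.4 Notation and standard facts

Functions are real. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_1$ for the $H^1$ norm. Constants $c,C>0$ depend only on the model and may change from line to line.

Put $\Lambda=\{1,\dots,L\}^d$ and $B_L=(\frac12,L+\frac12)^d$. For the Neumann restriction of $H_\omega$ to $B_L$, let $\lambda_L$ be the lowest eigenvalue and $n_L(E)$ the number of eigenvalues at most $E$. Let $\lambda^D_L$ be the lowest Dirichlet eigenvalue.

Besides the min–max principle and the trace theorem for $H^1$, the proof of Theorem 1 uses two standard facts; see [RS, Ch. XIII] and [KMe].

**(A)** Let $B$ be a bounded rectangular box and $U\in L^p(B)$. The form $q(u)=\int_B(|\nabla u|^2+Uu^2)$ on $H^1(B)$ satisfies
$$\|u\|_1^2\le 2q(u)+C\|u\|^2.\tag{3}$$
Its spectrum is discrete. Its lowest eigenvalue is simple, with an eigenfunction that is positive almost everywhere.

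**(B)** The function $N(E)=\lim_{L}L^{-d}\,\mathbb E\,n_L(E)$ satisfies $E_-=\inf\{E:N(E)>0\}$. By Dirichlet–Neumann bracketing, for every $L$,
$$L^{-d}\,\mathbb P(\lambda_L^D\le E)\le N(E)\le L^{-d}\,\mathbb E\,n_L(E).$$

## 2. The upper bound

Replace $\omega_\gamma$ by $|\omega_\gamma-t_*|/(b-a)$ and $V$ by $\pm(b-a)V$, absorbing the periodic remainder and the constant $-\mu(t_*)$ into $W$. This changes only the constants in (1). We may therefore assume
$$[a,b]=[0,1],\qquad \mu(0)=0<\mu(1),\qquad F(\varepsilon)=\mathbb P(\omega_0\le\varepsilon).$$

### Step 1: one cell

For $u\in H^1(Q)$, put
$$q_t(u)=\int_Q\big(|\nabla u|^2+(W+tV)u^2\big).$$
Let $f_j^\pm(u)$ be the average of $u$ over the face $x_j=\pm\frac12$. By the trace theorem, $|f_j^\pm(u)|\le C\|u\|_1$.

**Lemma 1.** *For all $t\in[0,1]$, $u\in H^1(Q)$ and $1\le j\le d$,*
$$\begin{aligned}
&\text{(a)}\quad t\,\|u\|_1^2\le C\,q_t(u),\\
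&\text{(b)}\quad |f_j^+(u)-f_j^-(u)|^2\le C\,q_t(u),\\
&\text{(c)}\quad \|u\|_1^2\le C\big(q_t(u)+f_j^-(u)^2\big).
\end{aligned}$$

*Proof.* Each inequality is affine in $t$, so it suffices to check $t=1$ and $t=0$.

Let $t=1$. Since $q_1(u)\ge\mu(1)\|u\|^2$, (3) gives $\|u\|_1^2\le Cq_1(u)$. All three inequalities follow.

Let $t=0$. Then (a) just says $q_0\ge0$. Let $\varphi$ be the positive ground state of $q_0$, and write $u=s\varphi+r$ with $r\perp\varphi$ in $L^2$. The second eigenvalue is positive, so $q_0(u)=q_0(r)\ge c\|r\|^2$. By (3),
$$\|r\|_1^2\le Cq_0(u).$$
By simplicity $\varphi$ is even, so $f_j^+(\varphi)=f_j^-(\varphi)$. Hence $f_j^+(u)-f_j^-(u)=f_j^+(r)-f_j^-(r)$, which proves (b).

Next, $f_j^-(\varphi)>0$. Otherwise the nonnegative trace of $\varphi$ on that face vanishes. Attach a translated copy of the cell, with its potential, along that face, and extend $\varphi$ by zero. The form on the double cell is nonnegative and vanishes on this extension. The extension is then a ground state that vanishes on half the box, contrary to (A).

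Thus $s=(f_j^-(u)-f_j^-(r))/f_j^-(\varphi)$. It follows that $\|u\|_1\le C(|f_j^-(u)|+\|r\|_1)$, which proves (c). ∎

### Step 2: telescoping

For $u\in H^1(B_L)$ and $\gamma\in\Lambda$, put
$$u_\gamma=u(\gamma+\cdot)|_Q,\qquad m_\gamma=\|u_\gamma\|_1^2,\qquad e_\gamma=q_{\omega_\gamma}(u_\gamma)\ge0 .$$
Write $m(S)$ and $e(S)$ for the sums over $S\subset\Lambda$. Then $m(\Lambda)\ge\|u\|^2$, and $e(\Lambda)$ is the Neumann form of $H_\omega$ evaluated at $u$.

**Lemma 2.** *For every $G\subset\Lambda$,*
$$\frac{|G|}{L^d}\,m(\Lambda)\le C\big(m(G)+L^2e(\Lambda)\big).$$

*Proof.* Let $R\subset\Lambda$ be a row of $L$ sites in direction $j$, and let $\gamma,\beta\in R$. Consecutive cells share a face, so $f_j^+$ of one cell equals $f_j^-$ of the next. By (b) and Cauchy–Schwarz,
$$|f_j^-(u_\gamma)-f_j^-(u_\beta)|\le\sum_{\eta\in R}|f_j^+(u_\eta)-f_j^-(u_\eta)|\le C\sqrt{L\,e(R)}.$$
Using (c) at $\gamma$ and the trace bound at $\beta$, we get
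$$m_\gamma\le C\big(m_\beta+L\,e(R)\big).\tag{4}$$

Now let $\gamma,\beta\in\Lambda$ be arbitrary. Go from $\gamma$ to $\beta$ by changing one coordinate at a time, along the rows
$$R_j(\gamma,\beta)=\{(\beta_1,\dots,\beta_{j-1},i,\gamma_{j+1},\dots,\gamma_d):1\le i\le L\}.$$
Applying (4) $d$ times gives
$$m_\gamma\le C\Big(m_\beta+L\sum_{j=1}^d e\big(R_j(\gamma,\beta)\big)\Big).$$
Sum over $\gamma\in\Lambda$ and $\beta\in G$. Prescribing the row $R_j(\gamma,\beta)$ fixes $d-1$ of the $2d$ coordinates of $(\gamma,\beta)$, so each row occurs at most $L^{d+1}$ times. Hence $|G|\,m(\Lambda)\le C(L^dm(G)+L^{d+2}e(\Lambda))$. ∎

Take $G=\{\gamma\in\Lambda:\omega_\gamma>L^{-2}\}$. By (a), $m(G)\le CL^2e(\Lambda)$. Lemma 2 therefore gives, for every $\omega$,
$$\lambda_L\ge\frac c{L^2}\cdot\frac{|G|}{L^d}.\tag{5}$$

### Step 3: counting

By (c), $e(\Lambda)\ge c\|u\|^2$ whenever $u$ satisfies the $L^d$ linear conditions $f_1^-(u_\gamma)=0$. So $n_L(E)\le L^d$ for $E<c$, and (B) gives
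$$N(E)\le\mathbb P(\lambda_L\le E)\qquad(E<c).\tag{6}$$

Since $F(1/4)<1$, we can fix an integer $k\ge2$ with $F(1/4)^k\le1/16$. Let $L$ be a multiple of $k$, and put $n=L^d$ and $\rho=F(L^{-2})$. Then $16\rho^k\le1$.

Split the $n$ sites into $n/k$ groups of size $k$. If $|G|<n/(2k)$, more than half of the groups contain no site of $G$. A union bound over the possible collections of such groups gives
$$\mathbb P\Big(|G|<\frac n{2k}\Big)\le2^{n/k}\rho^{n/2}\le\rho^{n/4}.\tag{7}$$

By (5), (6) and (7), there is $c_1>0$ such that
$$N(c_1L^{-2})\le F(L^{-2})^{L^d/4}$$
for all large multiples $L$ of $k$. For small $E$, take the largest such $L$ with $c_1L^{-2}\ge E$. Then $L\ge\frac12\sqrt{c_1/E}$, so
$$N(E)\le F(4E/c_1)^{cE^{-d/2}}.$$
This is the upper bound in (1). The identity $E_-=0$ is checked in the next section. ∎

## 3. The lower bound and the spectral edge

The following lemma needs only (H1).

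**Lemma 3.** *Let $\omega^P\in[a,b]^{\mathbb Z^d}$ be $L_0\mathbb Z^d$-periodic. Suppose that $H_{\omega^P}\psi=E_0\psi$ has a nonzero $L_0\mathbb Z^d$-periodic weak solution $\psi\in H^1_{\rm loc}$. Put*
$$F_P(\varepsilon)=\mathbb P\big(|\omega_\gamma-\omega_\gamma^P|\le\varepsilon\ \text{ for all }\gamma\in\{1,\dots,L_0\}^d\big).$$
*Then $N(E_0+E)\ge F_P(cE)^{CE^{-d/2}}$ for all small $E>0$.*

*Proof.* Let $L$ be a multiple of $3L_0$. Choose $\chi\in C_c^\infty(B_L)$ with $0\le\chi\le1$ and $|\nabla\chi|\le C/L$, equal to $1$ on the middle cube of side $L/3$. By periodicity, $\|\chi\psi\|^2\ge cL^d$.

Testing the equation against $\chi^2\psi$ shows that the form of $H_{\omega^P}-E_0$ at $\chi\psi$ equals
$$\int|\nabla\chi|^2\psi^2\le CL^{d-2}.$$
Suppose $|\omega_\gamma-\omega^P_\gamma|\le L^{-2}$ for all $\gamma\in\Lambda$. Replacing $\omega^P$ by $\omega$ then changes this value by at most
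$$L^{-2}\sum_{\gamma\in\Lambda}\int|V(\cdot-\gamma)|\,\psi^2\le CL^{d-2}.$$
On this event $\lambda_L^D\le E_0+C_1L^{-2}$. By (B),
$$N(E_0+C_1L^{-2})\ge L^{-d}F_P(L^{-2})^{(L/L_0)^d}\ge F_P(L^{-2})^{2L^d}$$
for large $L$. The last inequality holds because $\omega_0$ is not constant, so $F_P(L^{-2})$ stays away from $1$. Now take the smallest admissible $L$ with $C_1L^{-2}\le E$. ∎

**End of the proof of Theorem 1.** Keep the normalization of Section 2. The ground state $\varphi$ is even in each coordinate, so its traces on opposite faces agree. Its periodic extension $\psi$ therefore lies in $H^1_{\rm loc}$. Summing the weak Neumann equation over the cells gives $(-\Delta+W)\psi=0$.

Lemma 3, with $\omega^P=0$ and $E_0=0$, now gives the lower bound in (1). In particular, $N(E)>0$ for $E>0$. Since every $q_t$ is nonnegative, $N(E)=0$ for $E<0$. Hence $E_-=0$. ∎

**The other statements of [KN09].** The last argument used only $\mu(1)\ge0$. So $E_-=\min(\mu(a),\mu(b))$ under (H1) and (H2), which is their Proposition 0.1.

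Their Theorem 0.2 assumes, in place of symmetry, that $E_-=\inf\sigma(H_{\omega^P})$ for some periodic $\omega^P$. A periodic Schrödinger operator has a periodic solution at the bottom of its spectrum [RS, §XIII.16]. Lemma 3 thus gives their conclusion,
$$\liminf_{E\downarrow E_-}\frac{\log|\log N(E)|}{\log(E-E_-)}\ge-\frac d2+\liminf_{\varepsilon\downarrow0}\frac{\log|\log F_P(\varepsilon)|}{\log\varepsilon}.$$

Their Theorem 0.3 is the case $\overline\kappa=0$ of (2). Their deduction of localization from the upper bound, using known Wegner estimates and multiscale analysis, is unchanged.

**Why the definition of $\alpha_+$ needs correcting.** Take any $V,W$ satisfying the hypotheses with $\mu(0)<\mu(1/2)$. Let $\omega_0$ take the values $\varepsilon_n=2^{-3^n}$, $n\ge0$, with $F(\varepsilon_n)=e^{-1/\varepsilon_n}$ for $n\ge1$. For $\varepsilon_{n+1}\le\varepsilon<\varepsilon_n$,
$$\frac{\log|\log F(\varepsilon)|}{|\log\varepsilon|}=\frac{|\log\varepsilon_{n+1}|}{|\log\varepsilon|},$$
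and this ratio ranges over $[1,3)$. So $\underline\kappa=1$ and $\overline\kappa=3$. The upper limit in (2) equals $-d/2-1$, whereas the printed bound would be $-d/2-3/2$.

## 4. The same proof in degenerate cases

Lemma 2 and (6) used only parts (b) and (c) of Lemma 1. These do not require different cells to have the same ground state, which gives the following extension.

**Theorem 2.** *Let $v_1,\dots,v_M\in L^p(Q)$ be real. Suppose that the lowest Neumann eigenvalue of each $-\Delta+v_i$ on $Q$ is nonnegative, and that $v_i(-x)=v_i(x)$ whenever it is zero. Consider $-\Delta+U_\omega$, where the cell potentials $U_\omega(\gamma+\cdot)|_Q$ are i.i.d. with values in the convex hull of $v_1,\dots,v_M$. If $\mathbb P(\lambda_\ell>0)>0$ for some $\ell$, then for all small $E>0$,*
$$N(E)\le\exp(-cE^{-d/2}).$$

*Proof.* The proof of Lemma 1 gives (b) and (c) for each $v_i$. Use the case $t=1$ if its lowest eigenvalue is positive, and the case $t=0$ otherwise. In the latter case the symmetry $x\mapsto-x$ is enough, since it exchanges opposite faces.

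Inequalities (b), (c) and (3) are affine in the potential, so they hold uniformly on the convex hull. Hence Lemma 2 and (6) hold.

Choose $\delta>0$ with $\rho:=\mathbb P(\lambda_\ell\le\delta)<1$, and an integer $k$ with $16\rho^k\le1$. For $L$ a multiple of $k\ell$, tile $B_L$ by $n=(L/\ell)^d$ cubes of side $\ell$. Call a tile good if its lowest Neumann eigenvalue exceeds $\delta$, and let $G$ be the set of sites in good tiles.

If $T$ is the set of sites of a good tile, then (3) gives $m(T)\le(2+C/\delta)\,e(T)$. Thus $m(G)\le Ce(\Lambda)$, and Lemma 2 gives (5) again. The union bound (7), applied to tiles, gives $|G|/L^d\ge1/(2k)$ except with probability at most $\rho^{n/4}$. So, for some $c_1>0$,
$$N(c_1L^{-2})\le\rho^{(L/\ell)^d/4}.$$
Choose $L$ as in Section 2. ∎

In each of the following cases, [KN10] obtains the exponent $1/2$ and Theorem 2 gives $d/2$. Energies are measured from $E_-$.

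1. **Equal endpoint energies** [KN10, §5]. Assume (H1), (H2), $\mu(a)=\mu(b)$ and $\mathbb P(a<\omega_0<b)>0$. Normalize so that $[a,b]=[0,1]$ and $\mu(0)=\mu(1)=0$. Suppose $q_t(u)=0$ with $0<t<1$ and $u\ne0$. Then $q_0(u)=q_1(u)=0$, so $u$ is a ground state of both forms. Subtracting the two equations gives $Vu=0$, contrary to (A). Hence $\mu(t)>0$, and Theorem 2 applies with $\ell=1$. By Lemma 3 the exponent is optimal, for example for the uniform distribution.

2. **Finitely many reflection symmetric cell potentials** [KN10, Theorem 1.4(i)]. The hypothesis there is that some pair of adjacent cell potentials has positive Neumann ground state energy. A cube of side $2$ containing this pair also has positive energy, since a zero-energy ground state would vanish on the pair. Theorem 2 applies with $\ell=2$.

3. **Random displacements with finitely many positions, $d\ge2$**, under Assumption C of [KN10, §4]. As recalled there from [BLS], the Neumann energy on a cube of side $2$ is at least $E_-$, with equality only for $2^d$ mirror symmetric configurations. Rescale this cube to be the unit cell and apply Theorem 2 with $\ell=1$. This is the improvement asked for in the discussion following [KLNS, Theorem 3.5].

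Theorem 2 does not cover those models of [KN10] whose minimizing potentials are symmetric in only one coordinate.

## References

Theorem numbers refer to the arXiv versions.

[BLS] J. Baker, M. Loss, G. Stolz, *Low energy properties of the random displacement model*, arXiv:0808.0670.

[DS] P. Diaconis, D. Stroock, *Geometric bounds for eigenvalues of Markov chains*, Ann. Appl. Probab. 1 (1991), 36–61.

[KM83] W. Kirsch, F. Martinelli, *Large deviations and Lifshitz singularity of the integrated density of states of random Hamiltonians*, Comm. Math. Phys. 89 (1983), 27–40.

[KMe] W. Kirsch, B. Metzger, *The integrated density of states for random Schrödinger operators*, arXiv:math-ph/0608066.

[KS86] W. Kirsch, B. Simon, *Lifshitz tails for periodic plus random potentials*, J. Stat. Phys. 42 (1986), 799–808.

[KS87] W. Kirsch, B. Simon, *Comparison theorems for the gap of Schrödinger operators*, J. Funct. Anal. 75 (1987), 396–410.

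[KLNS] F. Klopp, M. Loss, S. Nakamura, G. Stolz, *Localization for the random displacement model*, arXiv:1007.2483.

[KN09] F. Klopp, S. Nakamura, *Spectral extrema and Lifshitz tails for non monotonous alloy type models*, Comm. Math. Phys. 287 (2009), 1133–1143; arXiv:0804.4079.

[KN10] F. Klopp, S. Nakamura, *Lifshitz tails for generalized alloy-type random Schrödinger operators*, Anal. PDE 3 (2010), 409–426; arXiv:0903.2105.

[Me87] G. A. Mezincescu, *Lifschitz singularities for periodic operators plus random potentials*, J. Stat. Phys. 49 (1987), 1181–1190.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978.

[SV17] C. Schumacher, I. Veselić, *Lifshitz tails for Schrödinger operators with random breather potential*, arXiv:1711.07318.

[SV21] C. Schumacher, I. Veselić, *Lifshitz asymptotics and localization for random breather models*, arXiv:2103.09010.

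[Sh] Z. Shen, *Lifshitz tails for Anderson models with sign-indefinite single-site potentials*, arXiv:1306.3205.

[Si85] B. Simon, *Lifschitz tails for the Anderson model*, J. Stat. Phys. 38 (1985), 65–76.
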